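\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\RR{\mathcal R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Topological conjugacy of unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{topological conjugacy, nonlinear similarity, unitary operator, recurrent vector, rigidity}
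\subjclass[2020]{Primary: 37C15; Secondary: 37B20, 47A16, 47B15, 57N20}

\begin{abstract}
We classify, up to topological conjugacy, the unitary operators on separable Hilbert spaces that have no eigenvalue of finite multiplicity. This includes all unitary operators with continuous spectrum. The complete invariant is recurrence. To each non-zero vector we attach the set of sequences of times along which it returns to itself, and two such operators are conjugate if and only if they produce the same sets. In contrast with the finite dimensional theorem of Kuiper and Robbin, neither the multiplicity nor the spectrum is a topological invariant. On the other hand, among operators with spectrum in a fixed Kronecker set, the conjugacy class determines the spectral type.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

In operator theory two operators are identified when they are similar, that is, when a linear change of variables carries one to the other. In topological dynamics the change of variables may be any homeomorphism, and the resulting relation is topological conjugacy. The classical problem of \emph{nonlinear similarity} asks which linear operators are topologically conjugate. Our aim is to solve this problem for unitary operators on Hilbert space with continuous spectrum and, more generally, with no eigenvalue of finite multiplicity.

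In finite dimensions the problem has a long history. Kuiper and Robbin \cite{KR} showed that a conjugacy retains only the dimension and orientation of the contracting and expanding parts of a matrix. By contrast, it determines up to real similarity the part corresponding to unimodular eigenvalues that are not roots of unity. What remains is the case of periodic orthogonal matrices, for which de Rham had conjectured that conjugacy implies similarity. This is true for odd periods \cite{HP,MR}, but Cappell and Shaneson \cite{CS} found counterexamples in general. See \cite{HaPe} for later developments and \cite{Bu} for affine maps.

In infinite dimensions some special cases follow from the topological classification of Hilbert manifolds \cite{He}. Indeed, if the group generated by a unitary operator acts freely on the unit sphere with discrete orbits, then the orbit space is a Hilbert manifold, and it is determined by its homotopy type. There is also a well developed theory of compact transformation groups, based on Haar measure and slices; see \cite{Pa,Ag}. Neither applies to a recurrent operator with continuous spectrum, since the closure of its powers is not even locally compact. As far as we know, the classification problem has remained open for these operators.

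We show in Theorem~\ref{t.main} that recurrence is the only obstruction. A conjugacy clearly preserves the sequences of times along which each vector returns to itself. Conversely, if two unitary operators without eigenvalues of finite multiplicity exhibit the same patterns of return, then they are conjugate. For instance, every unitary operator $U$ with continuous spectrum is conjugate to $U\oplus U$, and $U\oplus U^2\oplus U^3$ is conjugate to $U^2\oplus U^3$. We do not classify operators with eigenvalues of finite multiplicity. That case contains the finite dimensional problem and involves further invariants; see Remark~\ref{r.finite}.

Several ideas in the proof come from infinite dimensional topology. Proposition~\ref{p.factor} is a fibered version of Toru\'nczyk's factor theorem \cite{To}, and its proof adapts his method to retractions with no uniform modulus of continuity. The gluing in \S\ref{s.glue} follows the stability argument of Anderson and Schori \cite{AS}. It uses Wong's rotation of coordinates \cite{Wo} and Michael's passage from local to global properties \cite{Mi}. Maps that preserve recurrence play for us the role of the isovariant maps in \cite{Pa,Ag}. The steps specific to unitary operators are Proposition~\ref{p.perturb}, which leads to an extension theorem for such maps, and the local product structure in Lemma~\ref{l.local}.

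\subsection*{Notations} The letters $H,K$ stand for separable complex Hilbert spaces, with unit spheres $S_H,S_K$. The letters $U,V$ stand for unitary operators on $H,K$, respectively. The spectral measure of a vector $x$ is denoted by $\sigma_x$; it is a measure on the unit circle $\T$. We write $E$ for the real space $\ell^2$, and
\[
J=(-1,1)^{\mathbb N}
\]
with the product topology, where $\mathbb N=\{1,2,\dots\}$. We use two facts from topology, for which see \cite{BP}. The first is the Anderson--Kadec theorem: every separable infinite dimensional Banach space is homeomorphic to $J$. The second is that every Polish space is homeomorphic to a closed subset of $J$, and hence of $E$.

\subsection*{Notions of recurrence} By an \emph{isometric system} $(Z,T)$ we mean a separable metric space $(Z,d)$ together with a surjective isometry $T$.

\begin{definition}
The \emph{recurrence type}, or simply the \emph{type}, of a point $z$ of an isometric system is the set
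\[
R(z)=\{(n_k)\in\Z^{\mathbb N}:\ T^{n_k}z\to z\}.
\]
For a unitary operator we put $\RR(U)=\{R(x):x\in H,\ x\neq0\}$.
\end{definition}

A point is \emph{recurrent} if its type contains a sequence which is not eventually zero. It is fixed exactly when its type contains all sequences. An operator is \emph{rigid} if a single sequence tending to infinity belongs to the type of every vector. We refer to \cite{CMP} for a study of recurrent and rigid linear operators.

It is convenient to measure recurrence by the function $\rho_z(n)=d(T^nz,z)$, $n\in\Z$. It satisfies
\begin{equation}\label{e.rho}
\rho_{Tz}=\rho_z,\qquad d(T^nz,T^mz)=\rho_z(n-m),\qquad |\rho_z-\rho_{z'}|\le 2d(z,z').
\end{equation}
For points $z,y$ of two isometric systems, $R(z)\subset R(y)$ holds if and only if for every $\epsilon>0$ there is $\delta>0$ such that $\rho_z(n)<\delta$ implies $\rho_y(n)<\epsilon$.

\subsection*{Notions of conjugacy} A set $A\subset Z$ is \emph{invariant} if $T(A)=A$, and a function $f$ on $Z$ is invariant if $f\circ T=f$. A map between two systems is \emph{equivariant} if it intertwines their transformations. On $Z\times J$ and $Z\times E$ we always let $T$ act on the first factor only.

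\begin{definition}
The operators $U$ and $V$ are \emph{topologically conjugate} if there is a homeomorphism $h:H\to K$ with $h\circ U=V\circ h$. We call $U$ \emph{diffuse} if it has no eigenvalue of finite multiplicity.
\end{definition}

In Section~\ref{s.general} we collect the properties of recurrence types. In Section~\ref{s.ext} we extend equivariant maps without changing types. This is used in Section~\ref{s.spheres} to show that the unit spheres of two diffuse operators with the same types become conjugate after multiplication by $J$. Section~\ref{s.stable} removes the factor $J$. The classification, with examples and a question, is in Section~\ref{s.class}.

\section{General properties of recurrence types}\label{s.general}

\subsection{Invariance and spectral description} We first check that $\RR(U)$ is an invariant and explain how to compute it. For a finite positive measure $\sigma$ on $\T$, let $R(\sigma)$ be the set of sequences $(n_k)$ such that $z^{n_k}\to1$ in $\sigma$-measure. This set depends only on the null sets of $\sigma$.

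\begin{proposition}\label{p.invariant}
Let $U,V$ be unitary operators.
\begin{itemize}
\item[(i)] If $U$ and $V$ are topologically conjugate then $\RR(U)=\RR(V)$.
\item[(ii)] We have $R(x)=R(\sigma_x)$ for every $x\in H$. If $\mu$ is a measure of maximal spectral type for $U$, then $\RR(U)=\{R(\sigma):0\ne\sigma\ll\mu\}$.
\end{itemize}
\end{proposition}

\begin{proof}
If $h$ is a conjugacy then $h(0)$ is fixed by $V$, so $h-h(0)$ is also a conjugacy. It maps $H\setminus\{0\}$ onto $K\setminus\{0\}$ and preserves types, which gives (i). For (ii), note that $\rho_x(n)^2=\int|z^n-1|^2\,d\sigma_x$, and that the measures $\sigma_x$ are exactly the finite positive measures that are absolutely continuous with respect to $\mu$.
\end{proof}

The next lemma turns local estimates into continuous invariant ones. We shall also use it with $T$ equal to the identity.

\begin{lemma}\label{l.gauge}
Let $(Z,T)$ be an isometric system, and let $\mathcal P(z,\delta)$ be a statement about $z\in Z$ and $\delta>0$. Assume that $\mathcal P(z,\delta)$ is equivalent to $\mathcal P(Tz,\delta)$ and remains true when $\delta$ is decreased. Assume also that every point has a neighborhood on which $\mathcal P(\cdot,\delta)$ holds with a single $\delta>0$. Then there is an invariant $1$-Lipschitz function $\delta:Z\to(0,1]$ such that $\mathcal P(z,\delta(z))$ holds for all $z$.
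\end{lemma}

\begin{proof}
Let $2\delta(z)$ be the supremum of those $r\in(0,1]$ for which $\mathcal P(\cdot,r)$ holds on the open ball $B(z,r)$. This is positive and invariant. If $r$ is admissible at $z$ and $d(z,z')<r$, then $r-d(z,z')$ is admissible at $z'$. This gives the Lipschitz bound.
\end{proof}

\subsection{Diffuse operators} Diffuseness will enter only through the following model.

\begin{lemma}\label{l.model}
If $U$ is diffuse then $H$ can be identified with a space $\bigoplus_jL^2(\Sigma_j)\subset L^2([0,1];\ell^2)$, where the $\Sigma_j\subset[0,1]$ are measurable sets with Lebesgue measure, in such a way that $U$ commutes with multiplication by every function in $L^\infty[0,1]$.
\end{lemma}

\begin{proof}
By the spectral theorem it suffices to find a self-adjoint operator which commutes with $U$ and has absolutely continuous spectrum contained in $[0,1]$. Every eigenspace of $U$ is isometric to $L^2[0,1]$, and there we take multiplication by the variable. On the orthogonal complement of the eigenspaces, if it is non-zero, the maximal spectral type is a continuous probability measure. Its distribution function $\Theta:\T\to[0,1]$ carries it to Lebesgue measure, and there we take $\Theta(U)$.
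\end{proof}

In this model we write $W_t$ for multiplication by $s\mapsto e^{its}$. The operators $W_t$ are unitary, depend continuously on $t\in\mathbb R$, and commute with $U$.

Because of cancellation, a sum of two vectors may return at times when the summands do not. We now show that twisting one summand by $W_t$ prevents this, uniformly for large $t$.

\begin{proposition}\label{p.perturb}
Let $U$ be diffuse, $f,g\in H$ and $\epsilon>0$. There is $\delta>0$ such that for all $t\ge1/\delta$ and all $n\in\Z$,
\[
\rho_{f+W_tg}(n)\le\delta\quad\Longrightarrow\quad\rho_g(n)\le\epsilon.
\]
\end{proposition}

\begin{proof}
Otherwise there are $t_k\to\infty$ and operators $D_k=U^{n_k}-I$ such that
\[
\epsilon_k=\|D_k(f+W_{t_k}g)\|\to0,\qquad \|D_kg\|>\epsilon.
\]
We may assume that $t_{k+1}\ge t_k+1$. The operators $D_k$ commute and have norm at most $2$. Eliminating $f$, we get
\[
\|(W_{t_k}-W_{t_l})D_kD_lg\|\le2(\epsilon_k+\epsilon_l).
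\]
For $k\ne l$ and $\gamma>0$, the set $\Sigma=\{s\in[0,1]:|e^{it_ks}-e^{it_ls}|\le\gamma\}$ has measure at most $7\gamma$, since $|t_k-t_l|\ge1$. Multiplication by $\mathbf 1_\Sigma$ commutes with $D_kD_l$, so
\[
\|D_kD_lg\|\le4\|\mathbf 1_\Sigma g\|+\frac{2(\epsilon_k+\epsilon_l)}{\gamma}.
\]
The first term tends to zero with $\gamma$, uniformly in $k\ne l$. Therefore
\[
\beta_m=\sup\{\|D_kD_lg\|:k,l>m,\ k\neq l\}\to0.
\]

Put $v_k=D_k^*D_kg$. Then $\|v_k\|\le4\|g\|$, $\langle v_k,v_l\rangle=\|D_kD_lg\|^2$ and $\langle v_k,g\rangle>\epsilon^2$. The average of $v_{m+1},\dots,v_{2m}$ has squared norm at most $16\|g\|^2/m+\beta_m^2$, which tends to zero. But its inner product with $g$ exceeds $\epsilon^2$, a contradiction.
\end{proof}

\section{Equivariant extensions}\label{s.ext}

The goal of this section is Proposition~\ref{p.extend}. We begin with an extension lemma in which types play no role. Since we cannot average over a compact group, we use a circumcenter construction, which is equivariant because it involves no choices.

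\begin{lemma}\label{l.extend}
Let $A$ be a non-empty closed invariant subset of an isometric system $(Z,T)$, and let $B_K$ be the closed unit ball of $K$, with the action of $V$. Every continuous equivariant map $f:A\to B_K$ has a continuous equivariant extension $F:Z\to B_K$.
\end{lemma}

\begin{proof}
For $z\notin A$ and $y\in B_K$ put
\[
\Psi_z(y)=\sup_{a\in A}\Big(\|y-f(a)\|^2-4\,\frac{d(z,a)}{d(z,A)}\Big).
\]
We have $\Psi_z\ge-4$, while the terms with $d(z,a)\ge3d(z,A)$ are at most $-8$. Hence the supremum may be taken over
\[
A_z=\{a\in A:d(z,a)<3d(z,A)\}.
\]
The function $\Psi_z(y)-\|y\|^2$ is convex and continuous. Thus $\Psi_z$ has a unique minimizer $F(z)$ in $B_K$, and
\[
\Psi_z(y)\ge\Psi_z(F(z))+\|y-F(z)\|^2,\qquad y\in B_K.
\]
It follows that $\|F(z)-F(z')\|^2\le\sup_{B_K}|\Psi_z-\Psi_{z'}|$. This tends to zero as $z'\to z$, because the sets $A_{z'}$ stay in a bounded set. So $F$ is continuous outside $A$. It is equivariant since $\Psi_{Tz}(Vy)=\Psi_z(y)$.

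The metric projection onto the closed convex hull of $f(A_z)$ does not increase $\Psi_z$, so $F(z)$ lies in this hull. For $a\in A$ we have $A_z\subset B(a,4d(z,a))$. Therefore $F(z)\to f(a)$ as $z\to a$, and we set $F=f$ on $A$.
\end{proof}

We say that a map $f$ \emph{preserves types} if $R(f(z))=R(z)$ for all $z$. For a continuous equivariant map the inclusion $R(z)\subset R(f(z))$ is automatic.

\begin{proposition}\label{p.extend}
Let $V$ be diffuse. Let $(Z,T)$ be an isometric system without fixed points such that $R(z)\in\RR(V)$ for all $z\in Z$. If $A\subset Z$ is non-empty, closed and invariant, then every continuous, equivariant, type preserving map $f:A\to S_K$ extends to a map $Z\to S_K$ with the same three properties.
\end{proposition}

\begin{proof}
We first find continuous equivariant maps $g_j:Z\to B_K$, $j\ge1$, such that
\begin{equation}\label{e.family}
R(z)=\bigcap_{j}R(g_j(z)),\qquad z\in Z.
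\end{equation}
Fix $z_0\in Z$ and a unit vector $y_0\in K$ of the same type. By \eqref{e.rho}, the map $T^nz_0\mapsto V^ny_0$ is well defined and uniformly continuous. It extends to the closure of the orbit and then, by Lemma~\ref{l.extend}, to a continuous equivariant map $g:Z\to B_K$. Given $m\in\mathbb N$, choose $\delta>0$ such that $\rho_{y_0}(n)<2\delta$ implies $\rho_{z_0}(n)<1/m$. For all $z$ in a neighborhood of $z_0$,
\[
\rho_{g(z)}(n)<\delta\quad\Longrightarrow\quad\rho_z(n)<2/m.
\]
For each $m$, countably many such neighborhoods cover $Z$. The corresponding maps $g$ satisfy \eqref{e.family}. We enumerate them so that each occurs infinitely often.

Next we add these maps, one at a time, to an extension of $f$. Let $f_0:Z\to B_K$ be given by Lemma~\ref{l.extend}, and put $\delta_0=\min(1,d(\cdot,A))$. Suppose that a continuous equivariant map $f_{j-1}$ and a continuous invariant function $\delta_{j-1}>0$ have been defined on $Z\setminus A$. Set
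\[
y_t(z)=f_{j-1}(z)+\tfrac12\delta_{j-1}(z)\,W_tg_j(z),
\]
where $W_t$ is the group associated with $V$. Let $\mathcal P(z,\delta)$ be the statement that $\delta\le\frac12\delta_{j-1}(z)$ and that
\begin{equation}\label{e.step}
\rho_{y_t(z)}(n)\le3\delta\ \Longrightarrow\ \rho_{g_j(z)}(n)\le1/j\qquad(t\ge1/\delta,\ n\in\Z).
\end{equation}

We check the local hypothesis of Lemma~\ref{l.gauge} at a point $z_0\notin A$. Proposition~\ref{p.perturb} gives $\delta^*>0$ such that, for $t\ge1/\delta^*$, the inequality $\rho_{y_t(z_0)}(n)\le\delta^*$ implies $\rho_{g_j(z_0)}(n)\le1/(2j)$. On a neighborhood of $z_0$ we have
\[
\sup_t\|y_t(z)-y_t(z_0)\|\le\delta^*/4,\qquad\|g_j(z)-g_j(z_0)\|\le1/(4j).
\]
By \eqref{e.rho}, the implication \eqref{e.step} holds there for every $\delta\le\delta^*/6$. The remaining hypotheses are clear. Let $\delta_j$ be the function on $Z\setminus A$ provided by Lemma~\ref{l.gauge}, and put $f_j(z)=y_{1/\delta_j(z)}(z)$.

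Since $\delta_j\le\frac12\delta_{j-1}$ and $\|f_j-f_{j-1}\|\le\frac12\delta_{j-1}$, the maps $f_j$ converge uniformly on $Z\setminus A$ to a continuous equivariant map $F$, and
\[
\|F(z)-f_j(z)\|\le\delta_j(z),\qquad j\ge0.
\]
The case $j=0$ shows that $F$ is continuous on $Z$ once we set $F=f$ on $A$.

Let $z\notin A$ and $j\ge1$. If $\rho_{F(z)}(n)\le\delta_j(z)$ then $\rho_{f_j(z)}(n)\le3\delta_j(z)$, and so $\rho_{g_j(z)}(n)\le1/j$. As each map occurs infinitely often in our list, $R(F(z))\subset R(g_j(z))$ for all $j$. By \eqref{e.family}, $F$ preserves types. In particular $F$ does not vanish, because $Z$ has no fixed points. The required extension is $F/\|F\|$.
\end{proof}

\section{Retracts and unit spheres}\label{s.spheres}

In this section we compare two unit spheres through the space of pairs of vectors having the same type. The comparison rests on the following version of Toru\'nczyk's theorem \cite{To}.

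\begin{proposition}\label{p.factor}
Let $(B,T)$ be an isometric system and let $r:B\times E\to E$ be continuous. Write $r_b=r(b,\cdot)$, and assume that $r_b\circ r_b=r_b$ and $r_{Tb}=r_b$ for all $b$. Put $A=\{(b,w):r_bw=w\}$. Then $A\times J$ and $B\times J$ are equivariantly homeomorphic.
\end{proposition}

\begin{proof}
Starting from $\delta_0=1$, Lemma~\ref{l.gauge} gives invariant $1$-Lipschitz functions $\delta_k:B\times E\to(0,1]$ such that $\delta_{k+1}\le\delta_k/4$ and
\begin{equation}\label{e.retract}
\|v-w\|\le\delta_{k+1}(b,w)\quad\Longrightarrow\quad\|r_bv-r_bw\|\le\delta_k(b,r_bw).
\end{equation}
Let $\phi_{b,w}$ be the increasing homeomorphism of $[0,\infty)$ which sends $\delta_k(b,w)$ to $2^{-k}$, is affine between consecutive such points, and is the identity on $[1,\infty)$. Define
\[
q_{b,w}(v)=\phi_{b,w}(\|v-w\|)\,\frac{v-w}{\|v-w\|},\qquad q_{b,w}(w)=0.
\]
Then $(b,w,v)\mapsto(b,w,q_{b,w}(v))$ is a homeomorphism of $B\times E\times E$, and
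\[
\|q_{b,w}(v)\|\le2^{-k}\quad\Longleftrightarrow\quad\|v-w\|\le\delta_k(b,w).
\]
None of these objects changes when $b$ is replaced by $Tb$. From now on we omit $b$ from the notation.

Let $\Lambda$ be the Banach space of sequences $a=(a_n)_{n\ge1}$ in $E$ with $2^n\|a_n\|\to0$, normed by $\sup_n2^n\|a_n\|$. It is homeomorphic to $J$. For integers $p\ge0$ and $m\ge1$, let $\Lambda(p,m)$ be the set of sequences in $E$ with $\|a_n\|\le2^{-n-p}$ for all $n>m$. Thus $a\in\Lambda$ if and only if for each $p$ it lies in some $\Lambda(p,m)$. A sequence of elements of $\Lambda$ converges if and only if it converges coordinatewise and, for each $p$, is contained in a single $\Lambda(p,m)$.

Given $(b,x)\in A$ and $a\in\Lambda$, we define
\begin{equation}\label{e.code}
v_n=q_x^{-1}(a_n),\qquad w_n=rv_n,\qquad u_1=v_1,\qquad u_{n+1}=q_{w_n}(v_{n+1}).
\end{equation}
Note that $v_n\to x$, and so $w_n\to x$. We claim that $(b,x,a)\mapsto(b,u)$ is a homeomorphism from $A\times\Lambda$ onto $B\times\Lambda$. It is clearly equivariant, so the claim will finish the proof.

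Suppose that $a\in\Lambda(p,m)$ with $p\ge3$. Let $n>m$ and $k=n+p$. Both $v_n$ and $v_{n+1}$ are within $\delta_k(x)$ of $x$. Since $rx=x$, \eqref{e.retract} gives $\|w_n-x\|\le\delta_{k-1}(x)$. Hence
\[
\|v_{n+1}-w_n\|\le2\delta_{k-1}(x)\le\delta_{k-2}(x)-\delta_{k-1}(x)\le\delta_{k-2}(w_n).
\]
This shows that $u\in\Lambda(p-3,m+1)$. Each $u_n$ depends continuously on $(b,x,a)$. It follows that our map takes values in $B\times\Lambda$ and is continuous.

Conversely, given $b\in B$ and $u\in\Lambda$, the last three equations of \eqref{e.code} determine $v_n$ and $w_n$ recursively, as continuous functions of $(b,u)$. Suppose that $u\in\Lambda(p,m)$ with $p\ge3$. For $n\ge m$ put $\alpha_n=\delta_{n+p}(w_n)$. Then $\|v_{n+1}-w_n\|\le\delta_{n+p+1}(w_n)$. Since $rw_n=w_n$, \eqref{e.retract} gives $\|w_{n+1}-w_n\|\le\alpha_n$. Consequently
\[
\alpha_{n+1}\le\tfrac14\delta_{n+p}(w_{n+1})\le\tfrac12\alpha_n.
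\]
So $w_n$ converges to a point $x$ with $rx=x$, and
\begin{equation}\label{e.limit}
\|x-w_n\|\le2\alpha_n\le2\cdot4^{-n},\qquad n\ge m.
\end{equation}
Moreover,
\[
\|v_{n+1}-x\|\le3\alpha_n\le\delta_{n+p-2}(w_n)-2\alpha_n\le\delta_{n+p-2}(x).
\]
Thus the sequence $a_n=q_x(v_n)$ lies in $\Lambda(p-3,m)$. We have constructed a two-sided inverse $(b,u)\mapsto(b,x,a)$. The estimate \eqref{e.limit} is uniform along any convergent sequence in $B\times\Lambda$. Hence $x$, and with it every $a_n$, depends continuously on $(b,u)$. The description of convergence in $\Lambda$ now shows that the inverse is continuous.
\end{proof}

\begin{proposition}\label{p.spheres}
Let $U,V$ be diffuse operators on non-zero spaces, without non-zero fixed vectors. If $\RR(U)=\RR(V)$ then $S_H\times J$ and $S_K\times J$ are equivariantly homeomorphic.
\end{proposition}

\begin{proof}
Give $M=S_H\times S_K$ the sum metric and the isometry $T=U\times V$, and put
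\[
P=\{(x,y)\in M:R(x)=R(y)\}.
\]
This set is non-empty. By \eqref{e.rho} it contains the orbit closure of each of its points. By symmetry it suffices to find an equivariant homeomorphism from $P\times J$ onto $S_H\times J$.

Let $G_m$ be the set of $(x,y)\in M$ for which there is $\delta>0$ such that, for all $n\in\Z$,
\[
\min\{\rho_x(n),\rho_y(n)\}<\delta\quad\Longrightarrow\quad\max\{\rho_x(n),\rho_y(n)\}<\frac1m-\delta.
\]
By \eqref{e.rho} the sets $G_m$ are open and invariant, and $P=\bigcap_mG_m$.

Let $\pi:M\to\widetilde M$ be the metric quotient for the pseudometric $\inf_nd(p,T^np')$. The space $\widetilde M$ is separable. It is also complete, since a sequence with summable consecutive distances lifts to such a sequence in $M$. An invariant open set which contains $B(p,\epsilon)$ also contains $\pi^{-1}(B(\pi(p),\epsilon))$. Hence each $G_m$ is the preimage of an open set, and $\pi(P)$ is a $G_\delta$ subset of $\widetilde M$. So $\pi(P)$ is Polish, and we may embed it as a closed subset of $E$. Composing with $\pi$, we obtain a continuous invariant map $e:P\to E$.

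We claim that the equivariant map
\[
\iota:P\to S_H\times E,\qquad\iota(x,y)=(x,e(x,y)),
\]
is a closed embedding. It is enough to show that a sequence $(p_k)$ converges in $P$ whenever $(\iota(p_k))$ converges. Since $(e(p_k))$ converges, there are $p=(x,y)\in P$ and integers $n_k$ with $d(p_k,T^{n_k}p)\to0$. The first coordinates of $p_k$ converge, so $(U^{n_k}x)$ is a Cauchy sequence; that is, $\rho_x(n_k-n_l)\to0$ as $k,l\to\infty$. As $R(x)=R(y)$, the sequence $(V^{n_k}y)$ is Cauchy too. Thus $p_k$ converges to a point in the orbit closure of $p$, which lies in $P$. This proves the claim.

We now apply Proposition~\ref{p.extend} to $Z=S_H\times E$, $A=\iota(P)$ and $f(\iota(x,y))=y$. Let $F:S_H\times E\to S_K$ be the resulting extension. Since $F$ preserves types, $(x,F(x,w))\in P$ for all $(x,w)$. We may therefore define
\[
r_x(w)=e(x,F(x,w)).
\]
The map $(x,w)\mapsto(x,r_xw)=\iota(x,F(x,w))$ is a retraction onto $\iota(P)$, and $r_{Ux}=r_x$. Proposition~\ref{p.factor} completes the proof.
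\end{proof}

\section{Absorbing a trivial factor}\label{s.stable}

We now show that the factor $J$ can be absorbed into $H\setminus\{0\}$. In the model of Lemma~\ref{l.model} we shall alter only the pointwise norm of a vector. So we work in
\[
\Omega=\{u\in L^2[0,1]:u\ge0,\ u\ne0\},
\]
with the norm topology. We write $\supp u=\{u>0\}$, regarded modulo null sets.

\begin{definition}
An open set $O\subset\Omega$ is \emph{stable} if there are a metrizable space $Z$ and a homeomorphism $\kappa:Z\times J\to O$ such that $\supp\kappa(z,x)$ does not depend on $x$. A map $k:O\times J\to O$ \emph{preserves supports} if $\supp k(u,y)=\supp u$ for all $u,y$.
\end{definition}

\subsection{Local product structure} The set $\Omega$ has empty interior in $L^2$, and supports vary discontinuously on it. Nevertheless, near each point there are infinitely many independent directions in which one can move without changing the support.

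\begin{lemma}\label{l.local}
Every $u_0\in\Omega$ has a stable neighborhood.
\end{lemma}

\begin{proof}
Choose $0<a<b$ such that $\Sigma=\{3a\le u_0\le b-2a\}$ has positive measure. Take a sequence of independent symmetric signs on $\Sigma$, with respect to normalized Lebesgue measure, and extend them by zero. Let $L\subset L^2$ be their closed real span and $\Pi$ the orthogonal projection onto $L$. By Khintchine's inequality, $\|\varphi\|_4\le C\|\varphi\|$ for $\varphi\in L$.

Let $\xi:[0,\infty)\to[0,1]$ be a Lipschitz function with compact support in $(0,\infty)$ and equal to $1$ on $[a,b]$. Let $(\Phi_t)$ be the flow of the vector field $\xi$. The formula
\[
(\varphi\cdot u)(s)=\Phi_{\varphi(s)}(u(s))
\]
defines an action of the additive group $L$ on $\Omega$ which does not change supports. We have $|\varphi\cdot u-u|\le|\varphi|$. The functions $\varphi\cdot u-u$ are also uniformly bounded, so the action is jointly continuous by dominated convergence.

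Suppose that $\|u-u_0\|$, $\|\varphi\|$ and $\|\psi\|$ are at most $\delta$, and consider the function
\[
\Delta=(\varphi-\psi)-(\varphi\cdot u-\psi\cdot u).
\]
Since $0\le\xi\le1$, we have $|\Delta|\le|\varphi-\psi|$. Moreover, $\Delta$ vanishes outside $\Sigma$, and at the points of $\Sigma$ where $|u-u_0|$, $|\varphi|$ and $|\psi|$ are all at most $a$. The remaining set has measure at most $3\delta^2/a^2$. By H\"older's inequality we can fix $\delta>0$ so small that
\[
\|\Delta\|\le(3\delta^2/a^2)^{1/4}\,C\|\varphi-\psi\|\le\tfrac12\|\varphi-\psi\|.
\]

It follows that for $\|u-u_0\|<\delta/2$ the map $\varphi\mapsto\varphi-\Pi(\varphi\cdot u-u_0)$ is a $\frac12$-contraction of the closed ball of radius $\delta$ in $L$ into itself. Its fixed point $\psi(u)$ depends continuously on $u$. It is the only element $\psi$ of this ball with $\Pi(\psi\cdot u)=\Pi u_0$.

Let $D$ be the open ball of radius $\delta/4$ in $L$, and put
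\[
Z=\{z\in\Omega:\Pi z=\Pi u_0,\ \|z-u_0\|<\delta/4\}.
\]
Then $(z,\varphi)\mapsto\varphi\cdot z$ is a homeomorphism from $Z\times D$ onto the open set
\[
\{u\in\Omega:\|u-u_0\|<\delta/2,\ \psi(u)\in D,\ \|\psi(u)\cdot u-u_0\|<\delta/4\},
\]
with inverse $u\mapsto(\psi(u)\cdot u,-\psi(u))$. This set contains $u_0$, and $D$ is homeomorphic to $J$.
\end{proof}

\subsection{From local to global}\label{s.glue} We include the gluing argument in full, since supports must be preserved at every step.

There are homeomorphisms $\theta_t:J\times J\to J$, $t\ge0$, with the following two properties.
\begin{itemize}
\item[(a)] The map $(t,x,y)\mapsto(t,\theta_t(x,y))$ is a homeomorphism.
\item[(b)] The first $\lfloor t\rfloor+1$ coordinates of $\theta_t(x,y)$ are those of $x$.
\end{itemize}
Indeed, identify $(-1,1)$ with $\mathbb R$ in each coordinate. Let $Q_\tau$, $0\le\tau\le1$, be a path of rotations of $\mathbb R^2$ from the identity to $(\alpha,\beta)\mapsto(\beta,-\alpha)$. For integers $n\ge0$ put
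\[
\theta_{n+\tau}(x,y)=\big(x_1,\dots,x_{n+1},\,Q_\tau((-1)^ny_1,x_{n+2}),\,Q_\tau((-1)^ny_2,x_{n+3}),\dots\big).
\]
The two definitions at each positive integer agree.

\begin{lemma}\label{l.open}
Let $O$ be stable, $O'\subset O$ open and $\epsilon:O'\to(0,\infty)$ continuous. There is a support preserving homeomorphism $k:O'\times J\to O'$ with $\|k(u,y)-u\|<\epsilon(u)$ for all $u,y$. In particular $O'$ is stable.
\end{lemma}

\begin{proof}
Identify $O$ with $Z\times J$, and give it the compatible metric
\[
d((z,x),(z',x'))=d_Z(z,z')+\sum_n2^{-n}|x_n-x_n'|.
\]
By Lemma~\ref{l.gauge} there is a function $\delta:O'\to(0,1]$, which is $1$-Lipschitz for $d$, such that $d(u,u')\le\delta(u)$ implies $u'\in O'$ and $\|u'-u\|<\epsilon(u)$. Extended by zero, $\delta$ is $1$-Lipschitz on $O$.

For $u=(z,x)$ and $n\le t\le n+1$, put
\[
P_tu=\big(z,(x_1,\dots,x_n,(t-n)x_{n+1},0,0,\dots)\big).
\]
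For $t<t'$ we have $d(P_tu,P_{t'}u)\le2(2^{-t}-2^{-t'})$. Hence the function
\[
t\mapsto\delta(P_tu)-8\cdot2^{-t}
\]
is strictly increasing on $[0,\infty)$. It is negative at $0$ and tends to $\delta(u)$ at infinity. So it has a zero if and only if $u\in O'$. This zero $N(u)$ is unique and depends continuously on $u$.

Let $u\in O'$ and $N=N(u)$. Suppose that $u'$ has the same $Z$-component as $u$ and the same first $\lfloor N\rfloor+1$ coordinates. Then $P_Nu'=P_Nu$, so $u'\in O'$ and $N(u')=N$. Moreover,
\[
d(u,u')\le2\cdot2^{-N}\le\delta(P_Nu)-d(P_Nu,u)\le\delta(u).
\]
By (a) and (b), the map $k((z,x),y)=(z,\theta_{N(z,x)}(x,y))$ has the required properties. Its inverse sends $(z,x')$ to $((z,x),y)$, where $(x,y)=\theta_{N(z,x')}^{-1}(x')$.
\end{proof}

\begin{lemma}\label{l.union}
The union of two stable sets is stable.
\end{lemma}

\begin{proof}
Let $O=O_1\cup O_2$ with $O_1,O_2$ stable; we may assume that $O\ne O_2$. Choose a continuous function $\chi:O\to[0,1]$ which is $0$ on $O\setminus O_1$ and $1$ on $O\setminus O_2$. By Lemmas~\ref{l.gauge} and~\ref{l.open}, there is a support preserving homeomorphism $k_1:O_1\times J\to O_1$ with
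\[
|\chi(k_1(z,x))-\chi(z)|<1/4.
\]
Let $t:O_1\to[0,\infty]$ be continuous, equal to $0$ where $\chi\le1/2$ and to $\infty$ where $\chi\ge3/4$. Put $C=k_1(\{t=\infty\}\times J)$. This set is closed in $O_1$ and contained in $\{\chi\ge1/4\}$, so it is closed in $O$. It contains $O\setminus O_2$. Thus $O'=O\setminus C$ is an open subset of $O_2$, and there is a support preserving homeomorphism $k_2:O'\times J\to O'$ with
\begin{equation}\label{e.close}
\|k_2(u,y)-u\|<\tfrac12\dist(u,C).
\end{equation}

Define a map $j$ on $O'\times J$ as follows. If $u\notin O_1$, let $j(u,y)=(u,y)$. If $u=k_1(z,x)$, let
\[
j(u,y)=(k_1(z,x'),y'),\qquad\text{where}\quad\theta_{t(z)}(x',y')=\theta_0(x,y).
\]
This is a homeomorphism of $(O'\cap O_1)\times J$, and it is the identity on the open set where $\chi(u)<1/4$. Hence $j$ is a homeomorphism of $O'\times J$. Now put
\[
h=k_2\circ j\ \text{ on }O'\times J,\qquad h(k_1(z,x),y)=k_1(z,\theta_0(x,y))\ \text{ on }C\times J.
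\]
Then $h:O\times J\to O$ is a support preserving bijection. It restricts to homeomorphisms $O'\times J\to O'$ and $C\times J\to C$.

It remains to consider a sequence $(u_i,y_i)$ in $O'\times J$ and a point $c=k_1(z,w)\in C$. We must show that $h(u_i,y_i)\to c$ if and only if $(u_i,y_i)\to h^{-1}(c)$. Write $j(u_i,y_i)=(u_i',y_i')$. By \eqref{e.close}, the first condition is equivalent to $u_i'\to c$. Either condition forces $u_i\in O_1$ for large $i$, so we may write $u_i=k_1(z_i,x_i)$ and $u_i'=k_1(z_i,x_i')$. The two conditions now read
\[
z_i\to z,\ \ x_i'\to w\qquad\text{and}\qquad z_i\to z,\ \ \theta_0(x_i,y_i)\to w.
\]
If $z_i\to z$ then $t(z_i)\to\infty$. By (b), the points $x_i'$ and $\theta_0(x_i,y_i)=\theta_{t(z_i)}(x_i',y_i')$ then share longer and longer initial segments. So the two conditions are equivalent.
\end{proof}

\begin{proposition}\label{p.absorb}
Let $U$ be diffuse. There is an equivariant homeomorphism $h:(H\setminus\{0\})\times J\to H\setminus\{0\}$ such that $\frac12\|f\|\le\|h(f,y)\|\le\frac32\|f\|$ for all $f,y$.
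\end{proposition}

\begin{proof}
We first show that $\Omega$ is stable. By Lemmas~\ref{l.local} and~\ref{l.union} and separability, $\Omega$ is the union of an increasing sequence of stable sets $O_n$. Lemma~\ref{l.gauge} gives a continuous function $\delta:\Omega\to(0,1]$ such that $u\in O_n$ whenever $n\ge1/\delta(u)$. The open sets $\{n-1<1/\delta<n+1\}$ cover $\Omega$, and they are stable by Lemma~\ref{l.open}. Those with $n$ even are pairwise disjoint, so their union is stable. The same holds for $n$ odd. Thus $\Omega$ is stable by Lemma~\ref{l.union}.

By Lemma~\ref{l.open} there is a support preserving homeomorphism $k:\Omega\times J\to\Omega$ with $\|k(u,y)-u\|<\frac12\|u\|$. We lift it to $H$, using the model of Lemma~\ref{l.model}. For $f\in H\setminus\{0\}$ let $|f|\in\Omega$ be its pointwise norm. Let $\sgn f$ be $f/|f|$ on $\supp|f|$ and $0$ elsewhere. Define
\[
h(f,y)=k(|f|,y)\,\sgn f.
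\]
Since $k$ preserves supports, $|h(f,y)|=k(|f|,y)$ and $\sgn h(f,y)=\sgn f$. This gives the norm estimate. It also shows that $h$ is a bijection, with inverse $g\mapsto(u\sgn g,y)$, where $(u,y)=k^{-1}(|g|)$.

Both maps are continuous because of the following observation. Suppose that $f_i\to f$ in $H$ and $v_i\to v$ in $\Omega$, where $\supp v=\supp|f|$. Then $\sgn f_i\to\sgn f$ in measure on $\supp v$. By dominated convergence,
\[
\|v_i\sgn f_i-v\sgn f\|\le\|v_i-v\|+\|v(\sgn f_i-\sgn f)\|\to0.
\]

Finally, $U$ commutes with multiplication by indicator functions, so $|Uf|=|f|$. By truncation, $U(mf)=mUf$ for every measurable function $m$ with $mf\in H$. Taking $m=k(|f|,y)/|f|$ on $\supp|f|$, we obtain $Uh(f,y)=h(Uf,y)$.
\end{proof}

\section{The classification theorem}\label{s.class}

We can now put the previous sections together.

\begin{theorem}\label{t.main}
Let $U$ and $V$ be unitary operators on separable Hilbert spaces, neither of which has an eigenvalue of finite multiplicity. The following are equivalent.
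\begin{itemize}
\item[(i)] $U$ and $V$ are topologically conjugate.
\item[(ii)] $\RR(U)=\RR(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
We saw in Proposition~\ref{p.invariant} that (i) implies (ii). Assume (ii). The type consisting of all sequences occurs for both operators or for neither. So their spaces of fixed vectors are both zero or both infinite dimensional, and we may identify them isometrically. Adding a fixed vector does not change the type of a vector. Hence the restrictions of $U,V$ to the orthogonal complements have the same types, namely all the remaining ones. We may therefore assume that there are no non-zero fixed vectors, and that $H,K\ne\{0\}$.

Propositions~\ref{p.absorb} and~\ref{p.spheres}, together with polar coordinates, give equivariant homeomorphisms
\[
H\setminus\{0\}\longrightarrow(0,\infty)\times S_H\times J\longrightarrow(0,\infty)\times S_K\times J\longrightarrow K\setminus\{0\}.
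\]
The middle one preserves the first coordinate. Thus the composition $h$ satisfies $\frac13\|x\|\le\|h(x)\|\le3\|x\|$. Setting $h(0)=0$, we obtain a conjugacy.
\end{proof}

\begin{remark}
Recurrence types and multiplicities of eigenvalues are preserved by similarity. By Sz.-Nagy's theorem \cite{SN}, an invertible Hilbert space operator with $\sup_{n\in\Z}\|T^n\|<\infty$ is similar to a unitary one. Hence Theorem~\ref{t.main} holds for such operators as well. By \cite[Proposition 3.2]{CMP}, they include all power bounded operators with a dense set of recurrent vectors.
\end{remark}

\subsection{Operators with continuous spectrum} We first record some spectral information which is lost under conjugacy.

\begin{corollary}\label{c.cont}
Let $U$ be a unitary operator without eigenvalues on $H\ne\{0\}$.
\begin{itemize}
\item[(i)] The conjugacy class of $U$ depends only on its maximal spectral type. In particular $U$ is conjugate to $U\oplus U$.
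\item[(ii)] $U$ is conjugate to the bilateral shift on $\ell^2(\Z)$ if and only if it has no non-zero recurrent vector.
\item[(iii)] $U\oplus U^2\oplus U^3$ is conjugate to $U^2\oplus U^3$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{t.main} and Proposition~\ref{p.invariant}. For (ii), observe that $U$ has no non-zero recurrent vector exactly when the only member of $\RR(U)$ is the set of eventually zero sequences. The shift has this property, since its powers tend weakly to zero.

For (iii), write $R_p(x)$ for the type of $x$ under $U^p$. The identity $z^n=z^{3n}/z^{2n}$ shows that $R_1(x)=R_2(x)\cap R_3(x)$. Given $(x_1,x_2,x_3)\ne0$, choose $y_2,y_3\in H$ whose spectral measures for $U$ are $\sigma_{y_p}=\sigma_{x_1}+\sigma_{x_p}$. Then
\[
R_1(x_1)\cap R_2(x_2)\cap R_3(x_3)=R_2(y_2)\cap R_3(y_3).
\]
Thus $\RR(U\oplus U^2\oplus U^3)\subset\RR(U^2\oplus U^3)$, and the reverse inclusion is clear. Neither operator has eigenvalues, so the theorem applies.
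\end{proof}

Part (ii) is one of the cases that can also be derived from \cite{He}. At the opposite extreme, recurrence may retain the whole spectral type. A compact set $\Gamma\subset\T$ is a \emph{Kronecker set} if the characters $z^n$ are uniformly dense among the continuous functions $\Gamma\to\T$. Perfect Kronecker sets exist; see \cite[Chapter 5]{Ru}. We write $M_\mu$ for multiplication by $z$ on $L^2(\mu)$.

\begin{proposition}
Let $\mu,\nu$ be continuous probability measures on the same Kronecker set $\Gamma$. Then $M_\mu$ and $M_\nu$ are topologically conjugate if and only if $\mu$ and $\nu$ have the same null sets.
\end{proposition}

\begin{proof}
Equivalent measures give unitarily equivalent operators. Suppose instead that $\mu(A)=0<\nu(A)$ for a Borel set $A\subset\Gamma$. The function equal to $1$ on $A$ and to $-1$ on $\Gamma\setminus A$ is a limit, in $(\mu+\nu)$-measure, of continuous unimodular functions. Hence it is the limit in measure of a sequence $z^{n_k}$. Then $(n_k)$ belongs to a member of $\RR(M_\nu)$ but to no member of $\RR(M_\mu)$.
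\end{proof}

\begin{example}
Let $\mu$ and $\Gamma$ be as above, and let $U=M_\mu$. No point $w\in\Gamma$ equals $z^p$ with $z\in\Gamma$ and $p\in\{2,3\}$. Otherwise every uniform limit $\varphi$ of characters would satisfy $\varphi(w)=\varphi(z)^p$, which fails for the constant function $i$. Thus the two conjugate operators in Corollary~\ref{c.cont}(iii) have different spectra. Both are rigid and have no eigenvalues.
\end{example}

\subsection{Diagonal operators} For diagonal operators the invariant becomes purely algebraic. Let $\mathcal G(U)$ be the family of subgroups of $\T$ generated by non-empty sets of eigenvalues of $U$.

\begin{corollary}
Let $U,V$ be diagonalizable unitary operators all of whose eigenvalues have infinite multiplicity. Then $U$ and $V$ are topologically conjugate if and only if $\mathcal G(U)=\mathcal G(V)$.
\end{corollary}

\begin{proof}
Let $G$ be the group generated by the atoms of $\sigma_x$. Then $R(x)$ consists of the sequences with $\lambda^{n_k}\to1$ for all $\lambda\in G$, so $G$ determines $R(x)$. Conversely, suppose that $\zeta^{n_k}\to1$ for every $(n_k)\in R(x)$. Then $n\mapsto\zeta^n$ is continuous for the topology induced by the natural homomorphism $\Z\to\widehat G$. This homomorphism has dense image in the compact metrizable group $\widehat G$. By Pontryagin duality, $\zeta\in G$. So $R(x)$ determines $G$, and Theorem~\ref{t.main} applies.
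\end{proof}

For example, the sets of eigenvalues $\{\lambda,\lambda^2,\lambda^3\}$ and $\{\lambda^2,\lambda^3\}$, with infinite multiplicities, give conjugate operators for every $\lambda\in\T$. When $\lambda$ is not a root of unity, the theorem of Kuiper and Robbin rules this out for any choice of finite multiplicities.

\begin{remark}\label{r.finite}
The hypothesis on eigenvalues cannot be dropped from Theorem~\ref{t.main}. Let $S$ be the bilateral shift and $\lambda\in\T$. The operators $\lambda I_{\mathbb C}\oplus S$ and $\lambda I_{\mathbb C^2}\oplus S$ have the same recurrence types. They are not conjugate, because their sets of recurrent vectors are $\mathbb C$ and $\mathbb C^2$. For arbitrary unitary operators, Theorem~\ref{t.main} and Proposition~\ref{p.invariant} show that $\RR(U)=\RR(V)$ holds exactly when the infinite sums $U\oplus U\oplus\cdots$ and $V\oplus V\oplus\cdots$ are conjugate.
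\end{remark}

Some eigenvalues of finite multiplicity may still be invisible to the topology. This suggests the following question, which we leave open.

\begin{question}
Let $\lambda\in\T$ not be a root of unity, and let $U$ be the diagonal operator on $\ell^2(\mathbb N)$ with the simple eigenvalues $\lambda,\lambda^2,\lambda^3,\dots$. Is $U$ topologically conjugate to $U\oplus U$?
\end{question}

\end{document}
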